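\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uX}{\underline{X}}

\begin{document}

\title[Survival under finitely many Brownian motions]{Survival for stochastic fast diffusion and sandpile equations driven by finitely many Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finitely many Brownian motions can prevent finite time extinction for fast diffusion equations. For every exponent $m\in(0,1)$, every $k$ and all large dimensions we construct finite-dimensional linear multiplicative It\^o noise with $C^k$ coefficients under which solutions survive forever and grow polynomially, with probability arbitrarily close to one. The noise satisfies all assumptions under which Gess proved almost sure extinction for the Bak-Tang-Wiesenfeld equation ($m=0$), so his theorem does not extend to any $m\in(0,1)$. For the Bak-Tang-Wiesenfeld equation with Stratonovich noise we prove, in every dimension, that extinction holds for all coefficients if and only if there are at most two Brownian motions.
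\end{abstract}

\maketitle

\section{Introduction}

A system displays self-organized criticality (SOC) if it reaches a critical state without the adjustment of any parameter. The standard example is the sandpile of Bak, Tang and Wiesenfeld (BTW) \cite{BTW88}. In its continuum version \cite{BI92} the excess $X\ge0$ of energy over the critical level solves $\partial_tX\in\D\sgn(X)$, and relaxation to criticality means that $X$ vanishes after a finite time. This equation is the endpoint $m=0$ of the family of fast diffusion equations $\partial_tX=\D X^m$, $m\in(0,1)$. On a bounded domain with absorbing boundary, bounded solutions of all of them become extinct in finite time \cite{DD79,V06}.

SOC is meant to be insensitive to perturbations, and so one asks whether extinction persists when energy is added and removed at random. The equation for which this has been studied most is
\begin{equation}\label{eq:main}
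\begin{aligned}
dX_t&=\D X_t^{[m]}\,dt+\sum_{i=1}^Nf_iX_t\,d\beta^i_t&&\text{on }(0,\infty)\times\mcO,\\
X_t^{[m]}&=0&&\text{on }\partial\mcO,
\end{aligned}
\end{equation}
with $X_0=x_0\ge0$. Here $\mcO\subseteq\R^d$ is a smooth bounded domain, $r^{[m]}=|r|^{m-1}r$, $f=(f_i)\in C^2(\bar\mcO;\R^N)$, and $\beta$ is a standard Brownian motion in $\R^N$. For $m=0$, $r^{[0]}$ is read as the maximal monotone sign graph. The question is whether
\[
\tau_0:=\inf\{t\ge0\,|\,X_t=0\}
\]
is almost surely finite.

Gess \cite{G15} proved this for $m=0$ in every dimension, under the following mild condition.
\begin{itemize}
\item[(H)] For every $p\ge1$, almost surely,
\[
\limsup_{t\to\infty}\int_\mcO e^{p(f\cdot\beta_t-\frac12|f|^2t)}\,d\xi<\infty .
\]
\end{itemize}
As he points out, his argument relies on two features of the model: the nonlinearity is the sign function, and the noise is of It\^o type. The case $m\in(0,1)$ was left open. We show that neither feature can be dispensed with.

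\subsection{Overview of known results}

Following \cite{G15}, one distinguishes three forms of extinction:
\begin{itemize}
\item[(F1)] $\PP[\tau_0<\infty]>0$ for small initial conditions;
\item[(F2)] $\PP[\tau_0<\infty]>0$ for all initial conditions;
\item[(F3)] $\PP[\tau_0<\infty]=1$ for all initial conditions.
\end{itemize}
Only (F3) expresses the robustness expected in SOC.

Barbu, Da Prato and R\"ockner proved (F1) for fast diffusion with $m\ge\frac{d-2}{d+2}$ and for one-dimensional sandpile equations \cite{BDPR09a,BDPR09b,BDPR12}. R\"ockner and Wang \cite{RW13} gave general extinction criteria and obtained (F3) for the Zhang model. For the BTW equation, Barbu and R\"ockner \cite{BR12} showed that the measure of the supercritical region is integrable in time, and (F3) is the theorem of \cite{G15}.

Later work proves (F3) for fast diffusion and multivalued equations when the linear noise does not depend on the space variable \cite{HLL24,FHL25}. Transport noise can even cause extinction for the porous medium equation \cite{H21}. For the original lattice model in the plane, Bou-Rabee \cite{B26} recently proved that avalanches are almost surely finite. All of these results point towards extinction. We are not aware of a published example of \eqref{eq:main} with $m<1$ and bounded initial condition for which $\PP[\tau_0=\infty]>0$.

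\subsection{Main results and outline of the proof}

\begin{thm}[Survival for fast diffusion]\label{thm:main}
Let $m\in(0,1)$ and $k\ge2$. There is an $N=N(m,k)$ with the following property. For every $d\ge2N+2$, every smooth bounded domain $\mcO\subseteq\R^d$ and every $\ve>0$ there are $f\in C^k_c(\mcO;\R^N)$ satisfying (H) and $c>0$ such that:
\begin{enumerate}
\item[(i)] For every $x_0\in L^\infty(\mcO)$ with $x_0\ge1$, the solution to \eqref{eq:main} satisfies
\[
\PP\Big[\tau_0=\infty\ \text{ and }\ \|X_t\|_\infty\ge c\,t^{\frac1{2(1-m)}}\text{ for all }t\ge0\Big]\ge1-\ve .
\]
\item[(ii)] If $f$ is replaced by $\lambda f$, with any $\lambda>0$, then $\PP[\tau_0=\infty]>0$ for every $x_0\in L^\infty(\mcO)$ that is bounded below by a positive constant on each compact subset of $\mcO$.
\end{enumerate}
\end{thm}

Thus (F3) fails for every $m\in(0,1)$ within the class of noises treated in \cite{G15}, and it fails however weak the noise is. Our second result concerns the BTW equation itself, in the Stratonovich form
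\begin{equation}\label{eq:strat}
dX_t\in\D\sgn(X_t)\,dt+\sum_{i=1}^Nf_iX_t\circ d\beta^i_t .
\end{equation}
Solutions are understood pathwise, see Section \ref{sec:strat}.

\begin{thm}[A dichotomy for the BTW equation]\label{thm:strat}
Let $d\ge1$ and $0\le x_0\in L^\infty(\mcO)$.
\begin{enumerate}
\item[(i)] If $N\le2$, then for every $f\in C^2(\bar\mcO;\R^N)$, almost surely, every solution to \eqref{eq:strat} becomes extinct in finite time.
\item[(ii)] Let $N\ge3$, $\ve>0$, and let $x_0\ge h>0$ on a ball $B\subseteq\mcO$. There are $f\in C_c^\infty(B;\R^N)$ and a ball $B'\subseteq B$ such that, with probability at least $1-\ve$, every solution to \eqref{eq:strat} satisfies $X_t=x_0$ on $B'$ for all $t\ge0$.
\end{enumerate}
\end{thm}

\begin{rem}
Testing \eqref{eq:main} with $(-\D)^{-1}1$ gives $\E\int_0^\infty\int_\mcO X_t^m\,d\xi\,dt<\infty$. The growth in Theorem \ref{thm:main} therefore takes place on very small sets. In Theorem \ref{thm:strat}(ii), by contrast, a fixed ball stays supercritical forever.
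\end{rem}

\begin{rem}
The number $N(m,k)$ given by our proof, and hence the dimension, is very large. We do not determine the least dimension or the least number of modes for which (F3) fails for \eqref{eq:main}. Nor do we decide whether it can fail for $f\in C^\infty$.
\end{rem}

\subsubsection{Outline of the proof}

Without diffusion the solution to \eqref{eq:main} is $x_0e^{f\cdot\beta_t-\frac12|f|^2t}$. Whatever $f$ is, this is at most $x_0e^{|\beta_t|^2/2t}$, so finitely many modes produce essentially no growth at a fixed place. For $m>0$, however, diffusion can carry amplified mass to a new place, where another coefficient exploits later increments of the same Brownian motions.

\textbf{Step 1:} Reservoirs and pumps.

In a noise-free region of width $\ell$, a solution of height $(T/\ell^2)^{1/(1-m)}$ lives for a time of order $T$. We call such a region a reservoir of level $T$. It feeds a nearby region with noise, which we call a pump. If the Brownian motion driving the pump rises steeply and then stays calm, the pump fills a new, five times smaller reservoir to level $MT$, where $M$ is a large constant. This happens with a tiny probability $p>0$.

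\textbf{Step 2:} Many pumps side by side.

We attach $N\gg1/p$ pumps with different modes to each reservoir, so that one of them is likely to work. Making room for them requires a high dimension, and the argument would be circular if $p$ deteriorated with $d$. We therefore shape all regions as thin neighbourhoods of large flat discs. For these the barrier estimates, and hence $p$, do not depend on $d$.

\textbf{Step 3:} Surviving the failures.

Since $N$ is finite, each step fails with a fixed positive probability, and failures occur infinitely often. We arrange that a failure still fills a new reservoir, to the lower level $T/M$. The logarithm of the level is then a random walk with positive drift. Pumps are needed only along paths whose level grows at least like $M^{n/2}$ in $n$ steps. A pump at level $T$ has amplitude of order $T^{-1/2}$, so $f\in C^k$ if $M$ is large.

The exponential transformation and the superharmonic weight in Section \ref{sec:comp} are taken from \cite{G15}. The chain rule used there follows \cite{AL83}. Section \ref{sec:strat} uses the classical Baiocchi transform and the non-degeneracy argument for the obstacle problem \cite{C98}.

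\subsection{Notation}

We write $H^{-1}$ for the dual of $H_0^1=H_0^1(\mcO)$ and $\langle\cdot,\cdot\rangle$ for the pairing. Inequalities between elements of $H^{-1}$ are meant in the sense of distributions, and $\|X_t\|_\infty=\infty$ if $X_t\notin L^\infty(\mcO)$. The filtration $(\mcF_t)$ is the usual augmentation of that generated by $\beta$. For $s\le t$ and $\delta\in(0,1]$ we set
\[
Z_{s,t}:=\exp\Big(f\cdot(\beta_t-\beta_s)-\tfrac12|f|^2(t-s)\Big),\qquad\chi(r):=\chi_\delta(r):=\min(r^+/\delta,1).
\]
Points are written as $\xi=(y,z)\in\R^{d-1}\times\R$. A \emph{disc} of radius $R$ is a set $D=\{|y-y_0|\le R\}\times\{z_0\}$, and $U(D,\rho):=\{\dist(\cdot,D)<\rho\}$. For $m\in(0,1)$ let
\[
h_\ell(\tau):=(\tau/\ell^2)^{\frac1{1-m}},\qquad\text{so that}\qquad\lambda\,h_\ell(\tau)=h_\ell(\lambda^{1-m}\tau).
\]

\subsection{Overview of the contents}

Section \ref{sec:comp} contains a pathwise comparison principle and Section \ref{sec:barrier} the dimension-free barriers. The noise is constructed in Section \ref{sec:noise}, and Theorem \ref{thm:main} is proved in Section \ref{sec:survival}. Section \ref{sec:strat} and the appendix are devoted to Theorem \ref{thm:strat}.

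\section{Transformation and comparison}\label{sec:comp}

In Sections \ref{sec:comp}--\ref{sec:survival} we assume $m\in(0,1)$ and $0\le x_0\in L^\infty(\mcO)$.

\begin{defn}\label{def:sol}
A solution to \eqref{eq:main} is a continuous adapted process $X$ in $H^{-1}$ such that, for all $T>0$,
\[
X\in L^2(\Omega\times(0,T);L^2(\mcO)),\qquad X^{[m]}\in L^2(\Omega\times(0,T);H_0^1),
\]
and the integrated form of \eqref{eq:main} holds in $H^{-1}$.
\end{defn}

Gess and R\"ockner \cite{GR15} proved that for $x_0\in L^2(\mcO)$ and linear multiplicative noise there is a unique solution with this regularity. Our arguments apply to any process satisfying Definition \ref{def:sol}.

For $\psi\in H_0^1$ the process $Z_{0,t}^{-1}\psi$ is an It\^o process in $H_0^1$, with $dZ_{0,t}^{-1}=Z_{0,t}^{-1}(-f\cdot d\beta_t+|f|^2dt)$. In It\^o's product rule for $\langle X_t,Z_{0,t}^{-1}\psi\rangle$ all terms coming from the noise cancel. Since $Z_{0,t}=Z_{0,s}Z_{s,t}$, we conclude that almost surely, simultaneously for all $s\ge0$, the function $Y_r:=X_r/Z_{s,r}$ lies in $W^{1,2}_{loc}([s,\infty);H^{-1})$ and
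\begin{equation}\label{eq:transf}
\partial_rY_r=Z_{s,r}^{-1}\,\D\big(Z_{s,r}^mY_r^{[m]}\big).
\end{equation}
In this and the next section we fix a path for which this holds. The results may therefore be applied at random times.

\begin{lem}\label{lem:comp}
We have $X\ge0$. Moreover, let $0\le w\in C^{1,1}_c(\mcO)$, $0\le g\in C^1([s,t])$ and $\uX_r:=g(r)Z_{s,r}w^{1/m}$. Assume that $X_s\ge\uX_s$ and that
\begin{equation}\label{eq:sub}
g'(r)\,Z_{s,r}\,w^{1/m}\le g(r)^m\,\D(Z_{s,r}^mw)\qquad\text{a.e. on }\{X<\uX\}.
\end{equation}
Then $X_r\ge\uX_r$ for all $r\in[s,t]$.
\end{lem}

\begin{proof}
Nonnegativity is the case $s=0$, $g\equiv0$. The proof below needs no information on the sign of $X$ in that case, and we use $X\ge0$ in the general case.

Write $Z=Z_{s,r}$, $Y=X/Z$, $V=gw^{1/m}$ and $G=V^m-Y^{[m]}\in L^2(s,t;H_0^1)$. Both $Y$ and $V$ are continuous in $H^{-1}$. It thus suffices to show that if $Y_{s'}\ge V_{s'}$ for some $s'\in[s,t)$, then $Y\ge V$ a.e. on a right neighbourhood of $s'$.

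Choose $C$ such that $\varphi:=C-|\xi|^2$ is positive on $\bar\mcO$, and set
\[
\varrho:=\varphi Z_{s,s'},\qquad\zeta_r:=\varrho/Z_{s,r}=\varphi/Z_{s',r}.
\]
Since $\D\varphi=-2d$ and $r\mapsto Z_{s',r}$ is continuous in $C^2(\bar\mcO)$, we have $\D\zeta_r\le0$ for $r\ge s'$ close to $s'$. We consider only such $r$.

\textbf{Step 1:} A chain rule inequality.

For $a\in\R$ and $v\ge0$ let
\[
\Phi(a,v):=\int_a^v\chi(v^m-b^{[m]})\,db .
\]
This function is convex in $a$, with $\partial_a\Phi=-\chi(v^m-a^{[m]})$. It vanishes for $a\ge v$ and tends to $(v-a)^+$ as $\delta\to0$. For $a\ge0$,
\[
0\le\partial_v\Phi(a,v)=mv^{m-1}\int_a^v\chi'(v^m-b^m)\,db\le\chi(v^m-a^m)\le1 .
\]
This derivative is continuous and tends to $1_{\{a<v\}}$ as $\delta\to0$. By convexity, for $\kappa>0$ and a.e. $r$,
\[
\int_\mcO\varrho\big(\Phi(Y_r,V_r)-\Phi(Y_{r-\kappa},V_r)\big)d\xi\le-\langle Y_r-Y_{r-\kappa},\varrho\chi(G_r)\rangle .
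\]
If $r-\kappa<s'$, we read $Y_{r-\kappa}$ as $V_{s'}$ on the left and as $Y_{s'}$ on the right. The inequality remains true because $Y_{s'}\ge V_{s'}$. Extend $V$ by $V_{s'}$ to times before $s'$, add $\int\varrho(\Phi(Y_{r-\kappa},V_r)-\Phi(Y_{r-\kappa},V_{r-\kappa}))d\xi$ to both sides, divide by $\kappa$, integrate in $r$ and let $\kappa\to0$. For a.e. $r_1$ this gives
\begin{equation}\label{eq:chain}
\int_\mcO\varrho\,\Phi(Y_{r_1},V_{r_1})\,d\xi\le\int_{s'}^{r_1}\Big(-\langle\partial_rY,\varrho\chi(G)\rangle+\int_\mcO\varrho\,\partial_v\Phi(Y,V)\,\partial_rV\,d\xi\Big)dr .
\end{equation}
The last term is absent if $g\equiv0$.

\textbf{Step 2:} The limit $\delta\to0$.

By \eqref{eq:transf},
\[
-\langle\partial_rY,\varrho\chi(G)\rangle=\langle\D(Z^mG),\zeta\chi(G)\rangle-\int_\mcO\zeta\chi(G)\D(Z^mV^m)\,d\xi .
\]
The first term on the right equals
\[
-\int_\mcO\chi(G)\nabla(Z^mG)\cdot\nabla\zeta\,d\xi-\int_\mcO\zeta\chi'(G)\big(Z^m|\nabla G|^2+G\,\nabla Z^m\cdot\nabla G\big)d\xi .
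\]
Since $|G\chi'(G)|\le1_{\{0<G<\delta\}}$, the upper limit of its time integral as $\delta\to0$ is at most
\[
-\iint\nabla(Z^mG^+)\cdot\nabla\zeta=\iint Z^mG^+\D\zeta\le0 .
\]
Hence \eqref{eq:chain} yields
\[
\int_\mcO\varrho\,(V_{r_1}-Y_{r_1})^+d\xi\le\int_{s'}^{r_1}\int_{\{Y<V\}}\varrho\,\big(\partial_rV-Z^{-1}\D(Z^mV^m)\big)\,d\xi\,dr ,
\]
and the right hand side is nonpositive by \eqref{eq:sub}.
\end{proof}

\section{Storage and transport of mass}\label{sec:barrier}

The essential point of the next lemma is that $\gamma$ does not depend on the dimension.

\begin{lem}\label{lem:barrier}
There is a $\gamma=\gamma(m)\in(0,1)$ such that the following holds for all $d\ge2$, $\ell,\tau>0$, $s\ge0$, and every disc $D$ of radius at least $14d\ell$ with $\overline{U(D,14\ell)}\subseteq\mcO$.
\begin{enumerate}
\item[(a)] (Storage) Let $f$ be constant on $U(D,\ell)$, and let $Z_{s,r}$ denote its value there. If $X_s\ge h_\ell(\tau)$ on $U(D,\ell)$ and $\int_s^tZ_{s,r}^{m-1}dr\le\gamma\tau$, then
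\[
X_r\ge Z_{s,r}\,h_\ell(\gamma\tau)\quad\text{on }U(D,\ell/2),\quad\text{for all }r\in[s,t].
\]
\item[(b)] (Transport) Assume that for all $r\in[s,s+\tau]$ we have $X_r\ge h_\ell(\tau)$ on $U(D,\ell/2)$, and that $\Lambda:=\log Z_{s,r}$ satisfies
\begin{equation}\label{eq:calm}
|\Lambda|\le1,\quad14\ell\,|\nabla\Lambda|\le1,\quad(14\ell)^2|\D\Lambda|\le1\qquad\text{on }U(D,14\ell).
\end{equation}
Then $X_{s+\tau}\ge h_\ell(\gamma\tau)$ on $U(D,13\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho=\ell$ in case (a) and $\rho=14\ell$ in case (b). We may assume that $D$ is centred at the origin; let $R$ be its radius. The function
\[
q:=\rho^{-2}\dist(\cdot,D)^2=\rho^{-2}\big(((|y|-R)^+)^2+z^2\big)
\]
is $C^{1,1}$. We have $|\nabla q|^2=4q/\rho^2$ and, on $\{q<1\}$,
\[
\rho^2\D q\le4+2(d-2)\rho/R\le6 .
\]
Let $\nu=2400$ and $w:=((1-q)^+)^\nu$. On $\{q<1\}$,
\[
\rho|\nabla w|\le2\nu(1-q)^{\nu-1},\qquad\rho^2\D w\ge(1-q)^{\nu-2}\big(4\nu(\nu-1)q-6\nu\big).
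\]
Write $Z=Z_{s,r}=e^\Lambda$. In both cases $\rho|\nabla\Lambda|\le1$ and $\rho^2|\D\Lambda|\le1$ on $\{q<1\}$. There we obtain
\begin{align*}
\D(Z^mw)&=Z^m\big(\D w+2m\nabla\Lambda\cdot\nabla w+(m\D\Lambda+m^2|\nabla\Lambda|^2)w\big)\\
&\ge\rho^{-2}Z^m(1-q)^{\nu-2}\big(4\nu(\nu-1)q-11\nu\big).
\end{align*}
With $q_0:=28^{-2}$ it follows that
\begin{equation}\label{eq:lap}
\D(Z^mw)\ge\begin{cases}\rho^{-2}Z^m(1-q)^{\nu-2}&\text{on }\{q_0\le q<1\},\\
-11\nu\rho^{-2}Z^m&\text{on }\{q<q_0\}.\end{cases}
\end{equation}

(a) By \eqref{eq:lap}, $\D(Z^mw)\ge-C\ell^{-2}Z^mw^{1/m}$ everywhere, with $C=11\nu(1-q_0)^{-\nu/m}$. Hence \eqref{eq:sub} holds for the solution of $g'=-C\ell^{-2}Z^{m-1}g^m$, $g(s)=h_\ell(\tau)$, which is
\[
g(r)=h_\ell\Big(\tau-(1-m)C\int_s^rZ_{s,r'}^{m-1}dr'\Big).
\]
If $\gamma\le1/(2C)$, then $g\ge h_\ell(\tau/2)$ on $[s,t]$. As $w\ge(3/4)^\nu$ on $U(D,\ell/2)$, Lemma \ref{lem:comp} gives the claim for small $\gamma=\gamma(m)$.

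(b) Let $g(r):=h_\rho\big((1-m)(r-s)/e\big)$. Then $g(s)=0$ and $g'=e^{-1}\rho^{-2}g^m$. Since $Z^{1-m}\le e$ and $w^{1/m}\le(1-q)^{\nu-2}$, inequality \eqref{eq:sub} holds on $\{q_0\le q<1\}$ by \eqref{eq:lap}. On $\{q<q_0\}=U(D,\ell/2)$ we have $\uX\le eg\le h_\ell(\tau)\le X$, and on $\{q\ge1\}$ we have $\uX=0\le X$. So Lemma \ref{lem:comp} applies. On $U(D,13\ell)$ it gives
\[
X_{s+\tau}\ge e^{-1}\big(1-(13/14)^2\big)^{\nu/m}g(s+\tau),
\]
which is at least $h_\ell(\gamma\tau)$ for small $\gamma=\gamma(m)$.
\end{proof}

\section{Construction of the noise}\label{sec:noise}

\subsection{Choice of the constants}

All choices in this subsection depend on $m$ and $k$ only. Let $\theta\in C^k(\R;[0,1])$ equal $1$ on $(-\infty,0]$, vanish on $[1,\infty)$, and be a constant multiple of $\int_s^1(x(1-x))^kdx$ for $s\in[0,1]$. Then $\theta(s)\ge c(1-s)^{k+1}$ on $[0,1]$.

Let $(e_i)$ denote the standard basis. There is a $c_0\in(0,\frac12]$, depending only on $\theta$, with the following property. If
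\[
f=a\,\theta(|z-z_0|/\ell-1)\,e_i\quad\text{on }U(D,14\ell)
\]
for some $a\ge0$ and $z_0\in\R$, then \eqref{eq:calm} holds whenever
\begin{equation}\label{eq:calm2}
a|\beta^i_r-\beta^i_s|\le c_0\qquad\text{and}\qquad a^2(r-s)\le c_0 .
\end{equation}
Put
\[
M:=\max\big(150\gamma^{-4},\,5^{4(k+1)}\big).
\]
To a level $T>0$ we associate the quantities
\begin{equation}\label{eq:param}
\tau=\frac{\gamma T}{25},\quad\tau'=\frac{\gamma^2\tau}6,\quad L=\frac{MT}\gamma,\quad a=a(T)=\frac{c_0}{10\sqrt L},\quad K=\frac{\log(L/\tau')}{1-m},
\end{equation}
and the times $s_1=\tau$, $s_2=\tau+\tau'$, $s_3=\tau+2\tau'$. Note that
\begin{equation}\label{eq:param2}
\tau'<\tau<L,\qquad a^2L\le c_0,\qquad\gamma\tau'\ge T/M,\qquad\gamma L=MT.
\end{equation}
A real continuous path $b$ with $b_0=0$ is called \emph{$T$-favourable} if
\begin{itemize}
\item[(E1)] $a|b_r|\le c_0$ for $r\in[0,s_1]$;
\item[(E2)] $a(b_r-b_{s_1})\ge-\frac12$ for $r\in[s_1,s_2]$, and $a(b_{s_2}-b_{s_1})\ge K+2$;
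\item[(E3)] $a|b_r-b_{s_2}|\le c_0/2$ for $r\in[s_2,s_3]$.
\end{itemize}
These paths contain a nonempty open set, so they have Wiener measure $p>0$. By Brownian scaling $p$ does not depend on $T$. We fix $N=N(m,k)$ such that
\[
(1-p)^N\le\tfrac1{20}.
\]

\subsection{The tree of reservoirs}

Now let $d\ge2N+2$, $\mcO$ and $\ve$ be given, and fix $J\ge1$ with $2^{-J}\le\ve$. Consider the rooted tree in which each node has $2N+1$ children, labelled
\[
(i,+)\text{ and }(i,-)\text{ for }1\le i\le N,\qquad\text{and}\qquad(0,-).
\]
Assign to these labels distinct standard basis vectors of $\R^{d-1}$, which is possible as $2N+1\le d-1$.

Each node $v$ has a width $\ell_v$, a level $T_v$, and a disc $D_v$ with centre $(y_v,z_v)$ and radius $R_v=60d\,\ell_v$. If $u$ is the child of $v$ with label $(i,\pm)$, and $e$ is the basis vector assigned to this label, we set
\[
\ell_u=\ell_v/5,\qquad T_u=M^{\pm1}T_v,\qquad y_u=y_v+\tfrac12R_ve,\qquad z_u=z_v+24\ell_u .
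\]
Let $D'_u$ and $D''_u$ be the vertical translates of $D_u$ at heights $z_v+12\ell_u$ and $z_v$ respectively. Then $D''_u\subseteq D_v$. The set $U(D_v,\ell_v)$ is the reservoir of $v$, and $U(D'_u,\ell_u)$ is the core of the pump leading to $u$.

For the root $o$ we choose the centre in $\mcO$ and $\ell_o$ so small that the $15\ell_u$-neighbourhoods of all these discs lie in one compact subset of $\mcO$. We put $T_o=\ell_o^2$.

A node $v$ of generation $n$ is called \emph{admissible} if $T_v\ge M^{n/2-J}T_o$. For a child $u$ of $v$ with label $(i,\pm)$ let
\[
f^u(y,z):=a(T_v)\;\theta\Big(\frac{|z-z_v-12\ell_u|}{\ell_u}-1\Big)\,\theta\Big(\frac{|y-y_u|-R_u}{\ell_u}-14\Big)\,e_i
\]
if $v$ is admissible and $i\ge1$. Otherwise let $f^u:=0$. We define
\[
f:=\sum_{u\ne o}f^u .
\]

\begin{lem}\label{lem:noise}
The functions $f^u$ have pairwise disjoint supports, $f\in C_c^k(\mcO;\R^N)$, and $f$ satisfies (H). For every $u\ne o$,
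\begin{equation}\label{eq:isolated}
f=f^u\quad\text{on }U(D''_u,14\ell_u)\cup U(D'_u,14\ell_u),
\end{equation}
and on this set the second factor $\theta$ in $f^u$ equals one.
\end{lem}

\begin{proof}
\textbf{Step 1:} Geometry.

The support of $f^u$ and the set in \eqref{eq:isolated} lie in the cylinder $C_u:=\{|y-y_u|\le\frac54R_u\}$. Let $v$ be the parent of $u$. Then $\frac54R_u=\frac14R_v$, so $C_u\subseteq C_v$. The axes of two siblings are at distance $R_v/\sqrt2>R_v/2$, so their cylinders are disjoint. Hence only $u$, its ancestors and its descendants contribute to $f$ on $C_u$.

Measure heights from $z_v$ in units of $\ell_u$. The support of $f^u$ lies at heights in $[10,14]$. The supports belonging to ancestors lie at heights at most $-50$, and those belonging to descendants at heights at least $26$. The set in \eqref{eq:isolated} lies at heights in $(-14,26)$, and $|y-y_u|<R_u+14\ell_u$ on it. This proves the geometric claims.

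\textbf{Step 2:} Regularity.

Up to the vector $e_i$, the nonzero $f^u$ are multiples of translates and dilates of a single $C^k_c$ function. If the parent of $u$ is admissible and of generation $n$, then
\[
\|f^u\|_{C^k}\le CM^{-n/4}5^{nk}\le C5^{-n}.
\]
As the supports are disjoint, the sum over generations converges in $C^k$.

\textbf{Step 3:} Condition (H).

Consider the children of the nodes of generation $n$. The supports of their $f^u$ have total volume at most $C(d\,5^{-d})^n\le C2^{-n}$. The nonzero amplitudes are at least $cM^{-n/2}$. By the lower bound on $\theta$, for $0<\alpha\le1/(2k+2)$ and $s>0$,
\[
|\{0<|f|\le s\}|\le C\sum_{n\ge0}2^{-n}(sM^{n/2})^\alpha .
\]
If $M^{\alpha/2}<2$, this is at most $Cs^\alpha$.

We have $Z_{0,t}\le e^{|\beta_t|^2/2t}$ everywhere, and $Z_{0,t}\le1$ unless $0<|f|\le2|\beta_t|/t$. By the law of the iterated logarithm, $|\beta_t|^2\le4t\log\log t$ for all large $t$. For such $t$ and any $p'\ge1$,
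\[
\int_\mcO Z_{0,t}^{p'}\,d\xi\le|\mcO|+C(\log t)^{2p'}t^{-\alpha/3},
\]
which is bounded.
\end{proof}

\section{Survival}\label{sec:survival}

We say that a node $v$ is \emph{charged at time $t$} if
\[
X_t\ge h_{\ell_v}(T_v)\quad\text{on }U(D_v,\ell_v).
\]

\begin{prop}\label{prop:step}
Let $t$ be a finite stopping time and $v$ an $\mcF_t$-measurable node. There are a stopping time $t'$ and an $\mcF_{t'}$-measurable child $u$ of $v$ such that:
\begin{enumerate}
\item[(a)] $cT_v\le t'-t\le CT_v$ and $\PP[T_u=MT_v\,|\,\mcF_t]\ge\frac9{10}$.
\item[(b)] If $v$ is admissible and charged at time $t$, then $u$ is charged at time $t'$, and $\|X_r\|_\infty\ge c\,h_{\ell_v}(T_v)$ for all $r\in[t,t']$.
\end{enumerate}
The constants $c,C>0$ depend only on $m$ and $k$.
\end{prop}

\begin{proof}
By the strong Markov property we may treat $v$ as fixed. We count time from $t$, so that $t=0$ and $\beta_0=0$, and use \eqref{eq:param} with $T=T_v$. Write $\ell=\ell_v/5$ and $h=h_\ell$.

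\textbf{Step 1:} Choice of $t'$ and $u$.

If none of $\beta^1,\dots,\beta^N$ is $T$-favourable, let $t'=s_3$ and let $u$ be the child $(0,-)$. Otherwise let $i$ be the least index for which $\beta^i$ is $T$-favourable. This index is known at time $s_3$. Put
\[
t':=\inf\{r\ge s_3\,|\,a|\beta^i_r-\beta^i_{s_3}|=c_0/2\}\wedge(s_2+L).
\]
Let $u$ be the child $(i,+)$ if $t'=s_2+L$, and the child $(i,-)$ otherwise.

In all cases $s_3\le t'\le s_2+L$. A favourable index exists with probability at least $\frac{19}{20}$. Given one, Doob's inequality bounds the probability of $t'<s_2+L$ by $a^2L/(c_0/2)^2=\frac1{25}$. This proves (a).

For (b) we argue pathwise, for the child $u$ that has been selected. By Lemma \ref{lem:noise}, $f=0$ on $U(D''_u,\ell)$, $f$ is constant on $U(D'_u,\ell)$, and the criterion \eqref{eq:calm2} is available for both $D''_u$ and $D'_u$. If $u=(0,-)$, then $f$ vanishes on the set in \eqref{eq:isolated}, and \eqref{eq:calm} is trivial.

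\textbf{Step 2:} From the reservoir to the pump.

At time $0$ we have $X_0\ge h_{\ell_v}(T)=h(T/25)$ on $U(D''_u,\ell)$. Lemma \ref{lem:barrier}(a) gives
\begin{equation}\label{eq:first}
X_r\ge h(\tau)\quad\text{on }U(D''_u,\ell/2),\quad\text{for }r\in[0,s_1].
\end{equation}
By (E1) and \eqref{eq:param2}, condition \eqref{eq:calm} holds on this time interval. Lemma \ref{lem:barrier}(b) then gives
\[
X_{s_1}\ge h(\gamma\tau)\quad\text{on }U(D''_u,13\ell)\supseteq U(D'_u,\ell).
\]

\textbf{Step 3:} Inside the pump.

Let $Z_r$ be the value of $Z_{s_1,r}$ on $U(D'_u,\ell)$. We claim that
\begin{equation}\label{eq:pump}
\int_{s_1}^{t'}Z_r^{m-1}dr\le6\tau',\qquad\text{and}\qquad6\tau'Z_r^{1-m}\ge t'-s_2\quad\text{for }r\in[s_2,t'].
\end{equation}
If $u=(0,-)$, then $Z\equiv1$ and $t'=s_3$, so this is clear.

Otherwise (E2) gives $\log Z_r\ge-1$ on $[s_1,s_2]$ and $\log Z_{s_2}\ge K+1$. By (E3) and the definition of $t'$,
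\begin{equation}\label{eq:quiet}
a|\beta^i_r-\beta^i_{s_2}|\le c_0\quad\text{for }r\in[s_2,t'].
\end{equation}
On $[s_2,t']$ we therefore have $\log Z_r\ge K$, that is, $Z_r^{1-m}\ge L/\tau'$. The integral in \eqref{eq:pump} is thus at most $e\tau'+\tau'\le6\tau'$, and the second claim follows from $t'-s_2\le L$.

Since $6\tau'=\gamma\cdot\gamma\tau$, Lemma \ref{lem:barrier}(a) applies from time $s_1$ and gives
\begin{equation}\label{eq:second}
X_r\ge Z_r\,h(6\tau')=h(6\tau'Z_r^{1-m})\quad\text{on }U(D'_u,\ell/2),\quad\text{for }r\in[s_1,t'].
\end{equation}
As $Z_r\ge e^{-1}$, the bounds \eqref{eq:first} and \eqref{eq:second} imply the estimate on $\|X_r\|_\infty$.

\textbf{Step 4:} From the pump to the next reservoir.

By \eqref{eq:pump} and \eqref{eq:second}, $X_r\ge h(t'-s_2)$ on $U(D'_u,\ell/2)$ for $r\in[s_2,t']$. By \eqref{eq:quiet} and \eqref{eq:param2}, condition \eqref{eq:calm} holds there with $s=s_2$. Lemma \ref{lem:barrier}(b) yields
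\[
X_{t'}\ge h\big(\gamma(t'-s_2)\big)\quad\text{on }U(D'_u,13\ell)\supseteq U(D_u,\ell).
\]
If the label of $u$ has the sign $+$, then $\gamma(t'-s_2)=\gamma L=MT=T_u$. If it has the sign $-$, then $\gamma(t'-s_2)\ge\gamma\tau'\ge T/M=T_u$. In either case $u$ is charged at time $t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be the function from Section \ref{sec:noise}.

(i) Since $h_{\ell_o}(T_o)=1$, the root is charged at time $0$. Starting from $(t_0,v_0)=(0,o)$, Proposition \ref{prop:step} defines stopping times $t_n$ and nodes $v_n$ of generation $n$. Write $T_{v_n}=M^{S_n}T_o$. The increments of $S_n$ are $\pm1$, and the increment $+1$ has conditional probability at least $\frac9{10}$. Because
\[
\tfrac9{10}\,2^{-1/2}+\tfrac1{10}\,2^{3/2}<1,
\]
the process $2^{n/2-S_n}$ is a nonnegative supermartingale started at $1$. By the maximal inequality, the event
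\[
A:=\{S_n\ge n/2-J\ \text{for all }n\}
\]
has probability at least $1-2^{-J}\ge1-\ve$.

On $A$ all nodes $v_n$ are admissible. By induction, $v_n$ is charged at time $t_n$ for every $n$. Moreover $t_{n+1}-t_n\ge cT_{v_n}\to\infty$, so the intervals $[t_n,t_{n+1}]$ cover $[0,\infty)$. On the $n$-th of them,
\[
\|X_r\|_\infty\ge c\,h_{\ell_{v_n}}(T_{v_n})\ge c'M^{\frac n{2(1-m)}},\qquad r\le t_{n+1}\le C\sum_{j\le n}M^jT_o\le C'M^n ,
\]
with deterministic constants. Thus $X_r\ne0$ for all $r$, and the growth bound follows.

(ii) If $X$ solves \eqref{eq:main} with coefficient $f$, then $\lambda^{-2/(1-m)}X_{\lambda^2t}$ solves it with coefficient $\lambda f$ and Brownian motion $\lambda^{-1}\beta_{\lambda^2t}$. We may therefore assume $\lambda=1$.

There is a $T'\in(0,T_o]$ with $x_0\ge h_{\ell_o}(T')$ on $U(D_o,\ell_o)$. In \eqref{eq:param} keep the values of $L$ and $a$ belonging to $T_o$, but take $\tau=\gamma T'/25$, and define $\tau'$, $K$, $s_1$, $s_2$, $s_3$ from it as before. With positive probability $\beta^1$ satisfies (E1)--(E3) with these parameters, and \eqref{eq:quiet} up to time $s_2+L$. On this event, Steps 2--4 above show that $X$ does not vanish on $[0,s_2+L]$ and that the child $(1,+)$ of the root is charged at time $s_2+L$. Continuing from this node as in (i), we find that $\tau_0=\infty$ with conditional probability at least $1-2^{-J}>0$.
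\end{proof}

\section{Survival due to Stratonovich noise}\label{sec:strat}

Let $W_t:=f\cdot\beta_t$. As in \cite{G15}, for a fixed Brownian path we call $X=e^WY$ a solution to \eqref{eq:strat} if, for all $T>0$,
\[
Y\in L^2((0,T)\times\mcO)\cap W^{1,2}(0,T;H^{-1}),\qquad Y_0=x_0,
\]
and there is an $\eta\in L^2(0,T;H_0^1)$ with $\eta\in\sgn(Y)$ a.e. and
\begin{equation}\label{eq:Y}
\partial_tY=e^{-W}\D\eta .
\end{equation}
For every continuous path and every $x_0\in L^\infty(\mcO)$, such solutions are constructed in \cite[Section 2]{G15}; one takes the zero order coefficient there to be zero. We do not need uniqueness. Set $P:=1-\eta\in[0,2]$.

\begin{lem}\label{lem:mono}
Every solution satisfies $Y\ge0$, and $\D P_t\ge0$ for a.e. $t$. In particular $t\mapsto Y_t$ is nonincreasing and $0\le Y_t\le x_0$.
\end{lem}

\begin{proof}
Repeat the proof of Lemma \ref{lem:comp} with $V=0$, $Z=e^W$, $G=-\eta$ and $\Phi(a)=a^-$, the factor $Z^m$ being replaced by $1$. Since $-\chi(G)$ is a subgradient of $\Phi$ at $Y$, we get $\int\varrho\,Y^-_{r_1}\le\iint\eta^-\D\zeta\le0$. Hence $Y\ge0$.

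Let $t$ be a time at which $Y$ is differentiable in $H^{-1}$, \eqref{eq:Y} holds, $Y_t\in L^2(\mcO)$ and $\eta_t\in\sgn(Y_t)\cap H_0^1$. For $0\le\psi\in C_c^1(\mcO)$ let $\vartheta:=e^{W_t}\psi\chi(P_t)\ge0$. Since $Y_t=0$ where $P_t>0$,
\[
\langle Y_t-Y_{t-\kappa},\vartheta\rangle=-\langle Y_{t-\kappa},\vartheta\rangle\le0\qquad\text{for small }\kappa>0 .
\]
Therefore $\langle\D P_t,\psi\chi(P_t)\rangle=-\langle\partial_tY,\vartheta\rangle\ge0$, and so
\[
\int_\mcO\chi(P_t)\nabla P_t\cdot\nabla\psi\,d\xi\le-\int_\mcO\psi\chi'(P_t)|\nabla P_t|^2d\xi\le0 .
\]
Letting $\delta\to0$ gives $\D P_t\ge0$. The last assertion follows from $\partial_tY=-e^{-W}\D P$.
\end{proof}

Consequently, for fixed $t$ and a.e. $\xi$ with $Y_t(\xi)>0$, we have $\eta_r(\xi)=1$ for a.e. $r\le t$. The next lemma shows that a shell on which $W$ is large protects everything inside it.

\begin{lem}\label{lem:shield}
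Let $0<\ell<\rho$, $B_{\rho+\ell}\subseteq\mcO$ and $A=\{\rho-\ell<|\xi|<\rho+\ell\}$. Assume that $f$ is constant on $A$, that $Y_s\ge h>0$ on $A$, and that on $A$
\[
\int_s^te^{-W_r}dr\le\frac{h\ell^2}{16d}.
\]
Then $Y_r=Y_s$ on $B_\rho$ for all $r\in[s,t]$.
\end{lem}

\begin{proof}
On $A$ let $u:=\int_s^te^{-W_r}P_r\,dr$. Then $0\le u\le h\ell^2/(8d)$. Since $W_r$ is constant on $A$, we have $\D u=Y_s-Y_t\in L^\infty(A)$, so $u$ is continuous. Almost everywhere on $\{u>0\}$ we have $Y_t=0$, and hence $\D u\ge h$.

Suppose that $u(\xi_0)>0$ at a point with $||\xi_0|-\rho|<\ell/2$. The function $u-\frac h{2d}|\xi-\xi_0|^2$ is subharmonic on $\{u>0\}\cap B_{\ell/2}(\xi_0)$, positive at $\xi_0$, and nonpositive on the boundary of this set. This contradicts the maximum principle.

Thus, for a.e. $r\in[s,t]$, $P_r$ vanishes on $\{||\xi|-\rho|<\ell/2\}$. Being nonnegative and subharmonic, it vanishes on $B_{\rho+\ell/2}$. By \eqref{eq:Y}, $\partial_rY=0$ there.
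\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strat}]
(i) Let $\mu_r:=\|f\|_\infty|\beta_r|\ge W_r$ and $u:=\int_0^te^{-\mu_r}\eta_r\,dr\in H_0^1$. By Lemma \ref{lem:mono},
\[
-\D u=\int_0^te^{-\mu_r}\D P_r\,dr\le\int_0^te^{-W_r}\D P_r\,dr=x_0-Y_t\le x_0 .
\]
Hence $u\le\|(-\D)^{-1}x_0\|_\infty$. On the other hand, $u=\int_0^te^{-\mu_r}dr$ a.e. on $\{Y_t>0\}$. It follows that $Y_t=0$ as soon as
\[
\int_0^te^{-\|f\|_\infty|\beta_r|}\,dr>\|(-\D)^{-1}x_0\|_\infty .
\]
For $N\le2$, Brownian motion almost surely spends an infinite amount of time in the unit ball, so this happens at some finite $t$.

(ii) We use only the first three modes. Let $B=B_{\rho_0}$ be centred at the origin, $B':=B_{\rho_0/2}$ and $t_n:=\exp(n^{1/7})$. In $B\setminus\overline{B'}$ choose concentric shells, from the outside inwards, as follows. First comes a shell $A_0$. Then, for $n=1,2,\dots$, come six shells $A_{n,e}$, indexed by $e\in\{\pm e_1,\pm e_2,\pm e_3\}$, of half-width $\ell_n=cn^{-2}$, each with its own margin of width $\ell_n$ on either side. They all fit if $c$ is small.

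Let $\tilde f=t_n^{-1/5}e$ on $A_{n,e}$, cut off smoothly within the margins, and $\tilde f=0$ elsewhere. Since $t_n^{-1/5}\ell_n^{-j}$ is summable for every $j$, we have $\tilde f\in C_c^\infty(B;\R^3)$. We take $f=\lambda\tilde f$ with $\lambda$ large. Then $W_r=\tilde f\cdot\tilde\beta_{\lambda^2r}$, where $\tilde\beta_t:=\lambda\beta_{t/\lambda^2}$ is a standard Brownian motion.

By Lemma \ref{lem:BM} there is an $n_0$, independent of $\lambda$, such that the following holds with probability at least $1-\ve$. For each $n\ge n_0$ there is a direction $e(n)$ with
\[
W_r\ge t_n^{1/5}\quad\text{on }A_{n,e(n)},\quad\text{for all }r\in I_n:=[\lambda^{-2}t_n,\lambda^{-2}t_{n+1}].
\]
On this shell, $\int_{I_n}e^{-W_r}dr\le\lambda^{-2}t_{n+1}\exp(-t_n^{1/5})$. The sequence $n^4t_{n+1}\exp(-t_n^{1/5})$ is bounded. For large $\lambda$ the integral condition of Lemma \ref{lem:shield} therefore holds for $A_{n,e(n)}$ on $I_n$, for all $n\ge n_0$. It also holds for $A_0$, where $W=0$, on $[0,\lambda^{-2}t_{n_0}]$.

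Apply Lemma \ref{lem:shield} to these shells in turn. Each application shows that $Y=x_0$ on $B'$ and on all shells that are used later. Since $f=0$ on $B'$, we conclude that $X_t=x_0$ on $B'$ for all $t\ge0$.
\end{proof}

\appendix

\section{A property of three-dimensional Brownian motion}

\begin{lem}\label{lem:BM}
Let $\beta$ be a standard Brownian motion in $\R^3$ and $t_n=\exp(n^{1/7})$. Almost surely, for all large $n$ there is an $e\in\{\pm e_1,\pm e_2,\pm e_3\}$ such that $e\cdot\beta_r\ge t_n^{2/5}$ for all $r\in[t_n,t_{n+1}]$.
\end{lem}

\begin{proof}
Let $b_n:=\sqrt{t_n}\,(\log t_n)^{-2}$. By the test of Dvoretzky and Erd\H{o}s \cite{DE51}, almost surely $|\beta_t|\ge\sqrt t\,(\log t)^{-2}$ for all large $t$. In particular $|\beta_{t_n}|\ge b_n$ for large $n$. Since $t_{n+1}-t_n\le t_n(\log t_n)^{-6}$,
\[
\PP\Big[\sup_{r\in[t_n,t_{n+1}]}|\beta_r-\beta_{t_n}|>b_n/4\Big]\le Ce^{-c(\log t_n)^2}=Ce^{-cn^{2/7}},
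\]
which is summable. Choose $e$ with $e\cdot\beta_{t_n}\ge|\beta_{t_n}|/\sqrt3$. By the Borel--Cantelli lemma, for large $n$ and all $r\in[t_n,t_{n+1}]$,
\[
e\cdot\beta_r\ge(3^{-1/2}-\tfrac14)\,b_n\ge t_n^{2/5}.\qedhere
\]
\end{proof}

\begin{thebibliography}{BDPR09b}

\bibitem[AL83]{AL83}
H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem[BDPR09a]{BDPR09a}
V.~Barbu, G.~Da~Prato and M.~R\"ockner, \emph{Finite time extinction for solutions to fast diffusion stochastic porous media equations}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 81--84.

\bibitem[BDPR09b]{BDPR09b}
V.~Barbu, G.~Da~Prato and M.~R\"ockner, \emph{Stochastic porous media equations and self-organized criticality}, Comm. Math. Phys. \textbf{285} (2009), 901--923.

\bibitem[BDPR12]{BDPR12}
V.~Barbu, G.~Da~Prato and M.~R\"ockner, \emph{Finite time extinction of solutions to fast diffusion equations driven by linear multiplicative noise}, J. Math. Anal. Appl. \textbf{389} (2012), 147--164.

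\bibitem[BJ92]{BI92}
P.~B\'antay and I.~M. J\'anosi, \emph{Self-organization and anomalous diffusion}, Physica A \textbf{185} (1992).

\bibitem[Bou26]{B26}
A.~Bou-Rabee, \emph{Sandpile avalanches in two dimensions are finite}, arXiv:2610.13940 (2026).

\bibitem[BR12]{BR12}
V.~Barbu and M.~R\"ockner, \emph{Stochastic porous media equations and self-organized criticality: convergence to the critical state in all dimensions}, Comm. Math. Phys. \textbf{311} (2012), 539--555.

\bibitem[BTW88]{BTW88}
P.~Bak, C.~Tang and K.~Wiesenfeld, \emph{Self-organized criticality}, Phys. Rev. A \textbf{38} (1988), 364--374.

\bibitem[Caf98]{C98}
L.~A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem[DD79]{DD79}
G.~D\'{\i}az and I.~D\'{\i}az, \emph{Finite extinction time for a class of nonlinear parabolic equations}, Comm. Partial Differential Equations \textbf{4} (1979), 1213--1231.

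\bibitem[DE51]{DE51}
A.~Dvoretzky and P.~Erd\H{o}s, \emph{Some problems on random walk in space}, Proc. Second Berkeley Symp. Math. Statist. Probab., 1951, pp.~353--367.

\bibitem[FHL25]{FHL25}
W.~Fan, W.~Hong and W.~Liu, \emph{Generalized Yosida approximation and multi-valued stochastic evolution inclusions}, arXiv:2502.11640 (2025).

\bibitem[Ges15]{G15}
B.~Gess, \emph{Finite time extinction for stochastic sign fast diffusion and self-organized criticality}, Comm. Math. Phys. \textbf{335} (2015), 309--344; arXiv:1310.6971.

\bibitem[GR15]{GR15}
B.~Gess and M.~R\"ockner, \emph{Singular-degenerate multivalued stochastic fast diffusion equations}, SIAM J. Math. Anal. \textbf{47} (2015), 4058--4090; arXiv:1501.01544.

\bibitem[Hen20]{H21}
S.~Hensel, \emph{Finite time extinction for the 1D stochastic porous medium equation with transport noise}, arXiv:2001.10843 (2020).

\bibitem[HLL24]{HLL24}
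W.~Hong, S.~Li and W.~Liu, \emph{Stochastic PDEs with generalized coercivity: global well-posedness and finite time extinction}, arXiv:2407.06840 (2024).

\bibitem[RW13]{RW13}
M.~R\"ockner and F.-Y. Wang, \emph{General extinction results for stochastic partial differential equations and applications}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 545--560.

\bibitem[V\'az06]{V06}
J.~L. V\'azquez, \emph{Smoothing and decay estimates for nonlinear diffusion equations}, Oxford University Press, 2006.

\end{thebibliography}

\end{document}
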